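# SELECTION RULES FOR SINORS AND PINORS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

This note determines, in every spacetime dimension greater than three, which closed manifolds can be the spacelike boundary of a compact spacetime carrying sinors or pinors when no time-orientation is assumed. Necessary and sufficient conditions are given for both Sin groups and for all eight Pin groups.

## Notation

In [1] Chamblin and Gibbons, following Friedman [2], study the spacetimes

$$D(Y)=(\tilde Y\times[-1,1])/(I\times T),\tag{1}$$

where $I$ is a free involution of $\tilde Y$ with quotient $Y$, and $T$ reverses time. We have cut off the time interval, so that $\tilde Y$ is a spacelike boundary. For an orientable three-manifold $Y$ they show that $D(Y)$ always has a ${\rm Sin}^+$ structure, and has a ${\rm Sin}^-$ structure exactly when the time-orientation class has square zero. Such a spacetime creates $\tilde Y$ from nothing. We shall drop the involution, the orientability and the restriction on dimension, and ask which spaces can be created by any compact spacetime at all.

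Let space have dimension $n\ge3$. The Lorentz group has eight double covers ${\rm Pin}^{abc}$ [3]. The signs $a,b,c$ are the squares of $\mathcal R$, $\mathcal T$ and $\mathcal{RT}$, where $\mathcal R$ covers a single spatial reflection and $\mathcal T$ covers $T$. Thus $\mathcal{RT}=abc\,\mathcal{TR}$. The Cliffordian groups are ${\rm Pin}^{+-+}$ and ${\rm Pin}^{-++}$. The subgroup preserving space-orientation is ${\rm Sin}^b$. We write $G$ for any of these ten groups and put

$$a=(-1)^\alpha,\qquad b=(-1)^\beta,\qquad abc=(-1)^\gamma .$$

A Lorentz metric on $W$ splits $TW$ into a spacelike bundle $E$ and a timelike line bundle $L$. Let $s=w_1(E)$ and $t=w_1(L)$, with $\mathbb Z_2$ coefficients understood. The obstruction to a $G$-structure is $w_2(E)$ plus a quadratic form in $s$ and $t$ (cf. [4,5]). Its three coefficients are found by restricting to the subgroups generated by the reflection, by $T$, and by their product. The condition is

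$$w_2(E)=\alpha s^2+\gamma st+\beta t^2,\quad\text{or equivalently}\quad w_2(W)=\alpha s^2+(\gamma+1)st+\beta t^2 .\tag{2}$$

For ${\rm Sin}^b$ one also requires $s=0$. On $D(Y)$ the bundle $E$ is the pull-back of $TY$, and the result of [1] is the case $s=w_2(Y)=0$.

On a spacelike boundary $\Sigma$ we take the outward normal as the timelike leg of the frame. A ${\rm Sin}^b$ structure then induces a spin structure on $\Sigma$. A ${\rm Pin}^{abc}$ structure induces a Riemannian ${\rm Pin}^a$ structure, in which reflections have square $a$.

We call a closed $n$-manifold $\Sigma$, with a given such structure, *admissible* if it is the boundary of a compact connected spacetime with a $G$-structure and is spacelike. Since $\Sigma$ may be disconnected, this includes topology change. No field equations or causality conditions are imposed.

We write $[\Sigma]$ for the spin or ${\rm Pin}^a$ cobordism class, and $\eta$ for multiplication by the circle with periodic spin structure. The equation $h(\Sigma)=0$ means that all Stiefel-Whitney numbers vanish. The Euler number is $\chi$, and the signature is $\sigma$, taken to be zero unless $4$ divides $n$. For odd $n$ the Kervaire semi-characteristic is

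$$u(\Sigma)=\sum_{i<n/2}\dim H_i(\Sigma;\mathbb Z_2)\pmod 2 .$$

## Selection Rules

Time-orientable Lorentz cobordism goes back to Reinhart [6] and Sorkin [7]. Gibbons and Hawking [8] found that spinors impose the rule $u(\Sigma)=0$ in four dimensions, and Smirnov and Torres [9] extended this to spin cobordisms of any dimension. Hoekzema, Stehouwer and Veselá [10,11] have recently determined when Riemannian ${\rm Pin}^\pm$ structures impose a rule of this kind.

Without a time-orientation, Koschorke [12] and Sorkin [13] considered the problem with no fermions. Chamblin [14] considered the two Cliffordian groups in four dimensions, without prescribing the structure on the boundary.

**We claim that $\Sigma$ is admissible if and only if it satisfies both rules in the appropriate row of the following table.** Here $X$ and $Z$ are some closed manifolds with the same kind of structure as $\Sigma$. In dimensions not listed there is no parity rule.

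| $G$ | Cobordism rule | Parity rule |
|---|---|---|
| ${\rm Sin}^+$ | $[\Sigma]=2[X]+\eta[Z]$ | $n$ even: $\chi(\Sigma)\equiv\sigma(\Sigma)$ mod 4. $\;n\equiv1$ mod 8: $u(\Sigma)\equiv\sigma(Z)$ mod 2. $\;n\equiv5$ mod 8: $u(\Sigma)=0$. |
| ${\rm Sin}^-$ | $[\Sigma]=2[X]$ if $n\not\equiv4$ mod 8; $\;h(\Sigma)=0$ if $n\equiv4$ mod 8 | $n$ even: $\chi(\Sigma)\equiv\sigma(\Sigma)$ mod 4. $\;n\equiv3$ mod 8: $u(\Sigma)=0$. |
| ${\rm Pin}^{+-+}$, ${\rm Pin}^{-++}$ | $[\Sigma]=\eta[Z]$ | None. |
| ${\rm Pin}^{++-}$ | $[\Sigma]=0$ | $n\equiv1$ mod 8: $\Sigma$ bounds a ${\rm Pin}^+$ manifold of even Euler number. $\;n\equiv5$ mod 8: $u(\Sigma)=0$. |
| ${\rm Pin}^{---}$ | $[\Sigma]=0$ | $n\equiv3$ mod 8: $u(\Sigma)=0$. |
| ${\rm Pin}^{+++}$ | $h(\Sigma)=0$ | $n\equiv2$ mod 4: $\chi(\Sigma)\equiv0$ mod 4. |
| ${\rm Pin}^{-+-}$ | $h(\Sigma)=0$ | $n\equiv4$ mod 8: $\chi(\Sigma)\equiv0$ mod 4. |
| ${\rm Pin}^{--+}$ | $[\Sigma]=2[X]$ | $n\equiv2$ mod 4: $\chi(\Sigma)\equiv2\chi(X)$ mod 4. |
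| ${\rm Pin}^{+--}$ | $[\Sigma]=2[X]$ | $n\equiv4$ mod 8: $\chi(\Sigma)\equiv2\chi(X)$ mod 4. |

The parity rules do not depend on the choice of $X$, $Z$ or the bounding manifold. **Moreover, every admissible $\Sigma$ is created by one of the spacetimes (1) followed by a time-orientable cobordism.**

Each listed parity rule excludes the sphere. The two Cliffordian groups are therefore the only ones which allow a spherical universe to be created in every dimension. For ${\rm Pin}^{++-}$ and ${\rm Pin}^{---}$, the groups singled out by Janssens [15], the rules for odd $n$ turn out to be the time-orientable ones of [10,11].

## Friedman Spacetimes

We first remove the metric from the problem, by cutting along a hypersurface dual to $t$ as in the Smith construction of Conner and Floyd [16].

A *formal $G$-manifold* is a compact $(n+1)$-manifold $W$ with a line bundle $L$, trivialised over the boundary, and a $G$-structure on the pair $(E,L)$. Here $E=TW-L$ is only a stable bundle, and $L$ need not be a sub-bundle of $TW$.

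Let $Y$ be the zero set of a generic section $f$ of $L$ which equals $1$ on the boundary. Its normal bundle is $L$, so $TY=E|_Y$ stably. Define

$$e(W)=\chi(W)+\chi(Y)\pmod2 .\tag{3}$$

This does not depend on $f$, because $\chi(Y)\equiv\langle w_n(E)\,t,[W,\partial W]\rangle$, with $t$ regarded as a relative class. We claim that

$$\Sigma\ \text{is admissible}\iff\Sigma\ \text{bounds a formal }G\text{-manifold with }e(W)=0 .\tag{4}$$

If $W$ is a spacetime, we take $L$ normal to the boundary, so that $f$ is an outward-pointing vector field. The top Stiefel-Whitney class of $E\oplus L$ relative to $f$ is $w_n(E)\,t$. By the Poincaré-Hopf theorem its value is $\chi(W)$ mod 2. Hence $e(W)=0$.

Conversely, suppose that $e(W)=0$. A tubular neighbourhood of $Y$ is the spacetime $D(Y)$, and the formal structure gives it a true $G$-structure. On the complement $V$ the section $f$ trivialises $L$, so $V$ is a spin or ${\rm Pin}^a$ cobordism from $\tilde Y$ to $\Sigma$. We shall arrange that $V$ is connected and

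$$\chi(V)=\chi(\tilde Y).\tag{5}$$

If $n$ is odd, then $\chi(\tilde Y)=0$ and $\chi(V)=\chi(W)$ is even. We join the components of $V$ by connected sums. Further sums with $S^1\times S^n$ and $S^2\times S^{n-1}$ change $\chi(V)$ by $-2$ and $+2$, and so give (5).

If $n$ is even, then $\chi(W)=\frac12\chi(\Sigma)$, and $e(W)=0$ says that $\chi(\Sigma)\equiv\chi(\tilde Y)$ mod 4. Add to $Y$ copies of $S^n$, or of the connected sum of two copies of $S^1\times S^{n-1}$, with trivial double covers and bounding spin structures. Add fillings of these covers to $V$. Each copy changes $\chi(\tilde Y)$ by $\pm4$, so we can make $\chi(\tilde Y)=\chi(\Sigma)$. After the components of $V$ are joined, (5) follows from $\chi(V)=\frac12\chi(\partial V)$.

For connected $V$, equation (5) is the condition for a nowhere vanishing vector field pointing inwards on $\tilde Y$ and outwards on $\Sigma$ [6,7]. Such a field defines a time-oriented Lorentz metric, whose spacelike bundle inherits the structure of $V$. Attaching $D(Y)$ proves (4). It also proves the assertion following the table.

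Suppose now that $\Sigma$ bounds formally. If some closed formal $G$-manifold of dimension $n+1$ has $e=1$, we can add it to $W$ if necessary, and $\Sigma$ is admissible. If none has, then gluing two choices of $W$ along $\Sigma$ shows that $e(W)$ depends only on $\Sigma$, since $\chi(\Sigma)$ is even. Its vanishing is then the only further condition. The next section deals with this alternative, and the two after it decide which $\Sigma$ bound formally.

## Odd versus Even

Write $v=Sq^{-1}w$ for the total Wu class, which is multiplicative. For a line bundle $\ell_x$ with first Stiefel-Whitney class $x$,

$$v(\ell_x)=1+x+x^2+x^4+x^8+\cdots,\qquad v(-\ell_x)=1+x+x^3+x^7+\cdots .\tag{6}$$

For a spin bundle $\xi$, the class $v_j(\xi)$ vanishes unless $4$ divides $j$. It has an integral lift and so is killed by $Sq^1$ ([17], Appendix E).

On a closed $2m$-manifold, $\chi\equiv\langle v_m^2\rangle$, where brackets denote evaluation on the fundamental class. On a compact $2m$-manifold, $\chi(W)+u(\partial W)$ has the parity of the rank of the mod 2 intersection form [18]. This rank is even when $v_m=0$.

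A ${\rm Pin}^\pm$ manifold has stable tangent bundle $\xi\pm\ell_x$ with $x=w_1$. Thus $v_{4k+2}=0$ for ${\rm Pin}^-$, while for ${\rm Pin}^+$

$$v_{4k+1}=x\,v_{4k}(\xi),\qquad v_{4k+2}=x^2v_{4k}(\xi),\qquad v_{4k+3}=0 .$$

On a closed $(8k+2)$-manifold $v_{4k+2}$ vanishes for dimensional reasons, so for ${\rm Pin}^+$ we get $v_{4k+1}^2=v_{4k+2}\,v_{4k}(\xi)=0$. We have recovered the result of [11]:

$$\chi\ \text{is even on closed }{\rm Pin}^+\text{ manifolds of dimension }4k+2\text{ and }{\rm Pin}^-\text{ manifolds of dimension }8k+4 .\tag{7}$$

Take first $n$ odd, so that $e(W)=\chi(W)$. By (2), $W$ is a ${\rm Pin}^+$ manifold for ${\rm Sin}^+$ and ${\rm Pin}^{++-}$. It is a ${\rm Pin}^-$ manifold for ${\rm Sin}^-$ and ${\rm Pin}^{---}$. The vanishing of the middle Wu class gives $e(W)=u(\Sigma)$ for $n\equiv5$ and $n\equiv3$ mod 8 respectively. The rule for ${\rm Pin}^{++-}$ with $n\equiv1$ mod 8 follows from (7).

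For ${\rm Sin}^+$ with $n=8k+1$, spin cobordism classes have order at most two, so the cobordism rule reads $[\Sigma]=\eta[Z]$. Let $V$ be a spin cobordism from $S^1\times Z$ to $\Sigma$. The Möbius band $D(S^1)$ has a ${\rm Sin}^+$ structure with periodic boundary, so we may take $W=(D(S^1)\times Z)\cup V$. Since $v_{4k+1}(V)=0$,

$$e(W)=\chi(V)=u(\Sigma)+u(S^1\times Z)=u(\Sigma)+\dim H_{4k}(Z;\mathbb Z_2)=u(\Sigma)+\sigma(Z)\pmod 2 .$$

By (7) the answer is the same for every choice of $W$.

Now take $n$ even, so that $e(W)=\frac12\chi(\Sigma)+\chi(Y)$. For the Sin groups $Y$ is oriented. Then $\chi(Y)\equiv\sigma(Y)$ mod 2 and $\sigma(\Sigma)=\sigma(\tilde Y)=2\sigma(Y)$, which gives the stated rule. For ${\rm Pin}^{+++}$ and ${\rm Pin}^{-+-}$, equation (2) makes $Y$ a ${\rm Pin}^+$ or ${\rm Pin}^-$ manifold respectively, and the rules follow from (7).

For ${\rm Pin}^{--+}$ and ${\rm Pin}^{+--}$ we must show that $e=\langle t\,v_{n/2}(E)^2\rangle$ vanishes on closed $W$ in the listed dimensions. Let $z$ denote any polynomial in $s^2$, $t^2$ and the $v_j(\xi)$. Then $Sq^1z=0$, so $z^2$ is killed by both $Sq^1$ and $Sq^2$. Wu's formula therefore gives, for $y$ of the appropriate degree,

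$$\big\langle\,(Sq^iy+v_i(W)\,y)\,z^2\,\big\rangle=0,\qquad i=1,2 .\tag{8}$$

For ${\rm Pin}^{--+}$ we have $E=\xi-\ell_s+2L$ and $v_2(W)=st$. If $n/2$ is odd, (6) shows that $v_{n/2}(E)=sz$. Taking $(i,y)=(2,s)$ in (8) gives $e=\langle s^2tz^2\rangle=0$.

For ${\rm Pin}^{+--}$ we have $E=\xi+\ell_s+2L$, $v_1(W)=s+t$ and $v_2(W)=s^2+st$. If $n/2\equiv2$ mod 4, then $v_{n/2}(E)=s^2z_1+t^2z_2$, so

$$e=\langle s^4t\,z_1^2\rangle+\langle t^5z_2^2\rangle .$$

The first term vanishes by (8) with $(i,y)=(2,s^3)$. The choices $(1,t^4)$, $(1,s^2t^2)$ and $(2,st^2)$ give the classes $st^4+t^5$, $\;s^3t^2+s^2t^3$ and $st^4+s^3t^2+s^2t^3$. Their sum is $t^5$, so the second term vanishes too.

For both these groups $\mathcal T$ commutes with the spatial Pin group. Hence $X\times[-1,1]$ has two identical copies of $X$ as its boundary. If $[\Sigma]=2[X]$ we may take $Y=X$, and $e(W)=\frac12\chi(\Sigma)+\chi(X)$, as claimed.

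It remains to give closed examples with $e=1$ in all other cases. Let $N(i,j)$ be the projective bundle of $i\ell_x\oplus\mathbb R^j$ over $\mathbb{RP}^2$, and let $y$ be the class of its tautological line bundle. Then

$$w\big(N(i,j)\big)=(1+x)^3(1+x+y)^i(1+y)^j .$$

The hypersurface $N(i-1,j)$ is dual to $x+y$, and $\chi(N(3,4k+2))=1$. On a product of real projective spaces, with $S^1=\mathbb{RP}^1$, let $y$ and $x$ be the generators from the first and second factors. The following are checked directly from (2) and (3), with $d=n+1$.

| $d$ | $W$ | $(s,t)$ | Groups |
|---|---|---|---|
| $8k$ | $\mathbb{HP}^{2k}$ | $(0,0)$ | all ten |
| $8k+1$ | $S^1\times\mathbb{HP}^{2k}$ | $(y,y)$ | all eight Pin groups |
| even | $\mathbb{RP}^d$ | $(x,0)$ | Pin groups with $a=(-1)^{d/2}$ |
| even | $\mathbb{RP}^d$ | $(0,x)$ | Pin and Sin groups with $b=(-1)^{d/2}$ |
| odd | $\mathbb{RP}^d$ | $(x,x)$ | Pin groups with $c=(-1)^{(d-1)/2}$ |
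| $4$ | $\mathbb{RP}^2\times\mathbb{RP}^2$ | $(x,y)$ | ${\rm Pin}^{--+}$ |
| $5$ | $S^1\times\mathbb{RP}^4$ | $(x+y,y)$ | ${\rm Pin}^{++-}$ |
| $5$ | $\mathbb{RP}^3\times\mathbb{RP}^2$ | $(x+y,y)$ | ${\rm Pin}^{---}$ |
| $4k+3$ | $S^1\times\mathbb{RP}^{4k+2}$ | $(x+y,y)$ | ${\rm Pin}^{-++}$ |
| $4k+6$ | $N(3,4k+2)$ | $(x,x+y)$ | ${\rm Pin}^{+++}$ |
| $4k+7$ | $N(4,4k+2)$ | $(y,x+y)$ | ${\rm Pin}^{+-+}$ |

Multiplication by $\mathbb{HP}^2$ raises $d$ by eight and preserves both the structure and $e$. The examples therefore cover every case with $d\ge4$ for which no parity rule is listed.

## Cobordism of Sinors

Let $M$ be the spin cobordism spectrum. Let $\mathbb{RP}_k^\infty$ be the stunted projective spectrum whose cohomology is spanned by the $x^i$ with $i\ge k$. Put

$$B^+=S^1\wedge\mathbb{RP}_{-1}^\infty,\qquad B^-=S^{-1}\wedge\mathbb{RP}_1^\infty,\qquad C=S^2\wedge\mathbb{RP}_{-2}^\infty .$$

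Each has a bottom cell $\iota$ in dimension zero, and $P^a=M\wedge B^a$ is the ${\rm Pin}^a$ cobordism spectrum.

By (2), a formal $G$-structure is a spin structure on $TW-\zeta$ for a sum of line bundles $\zeta$. The Pontryagin-Thom construction gives the corresponding spectra:

| $G$ | $\zeta$ | Spectrum |
|---|---|---|
| ${\rm Sin}^b$ | $bL$ | $M\wedge B^b$ |
| $abc=+$ | $a\ell_s+bL$ | $P^a\wedge B^b$ |
| ${\rm Pin}^{++-}$, ${\rm Pin}^{---}$ | $a\ell_{s+t}$ | $P^a\wedge\mathbb{RP}^\infty_+$ |
| Cliffordian | $a\ell_{s+t}+2L$ | $P^a\wedge C$ |

Making $L$ trivial corresponds to including the bottom cell of the last factor. The classes which bound formally are thus the kernel $K$ of that inclusion on $\pi_n$. The homotopy groups of these spectra are finite 2-groups, so we localise at 2.

We now use $h$ for the mod 2 Hurewicz map, which agrees with the earlier notation. Every class in $K$ has $h=0$. When the last factor is $B^\pm$, $K$ contains all doubles, because the 1-cell is attached with degree two.

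We need the theorem of Anderson, Brown and Peterson [19]. It states that $M$ is a wedge of suspensions of $H\mathbb Z_2$ and of connective covers $ko\langle m\rangle$ with $m\equiv0$ or $2$ mod 8. The components of a class in the $ko\langle m\rangle$ are its $KO$-characteristic numbers. Each summand has cohomology which is cyclic over the Steenrod algebra $A$ and induced from the subalgebra $A(1)$ generated by $Sq^1$ and $Sq^2$. Two consequences are:

(i) The torsion classes in $\pi_*M$ with $h=0$ are exactly the multiples of $\eta$. A non-zero one is $\eta X$ or $\eta^2X$, where $X$ has dimension $8k$ and has an odd component in some $ko\langle m\rangle$.

(ii) Every $A$-primitive class in $H_*M$ lies in the image of $h$.

The two Sin kernels are implicit in the calculations of Pin cobordism in [20,21]. We derive them by a method which also handles the Pin groups.

Collapsing the bottom cell of $B^+$ leaves $S^1\wedge\mathbb{RP}^\infty_+$, which maps to $S^1$. Call the composite $p$ and its fibre $F$. Then $F$ has a bottom cell $i:S^0\to F$ with cofibre $S^1\wedge\mathbb{RP}^\infty$, and there are cofibre sequences

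$$S^0\xrightarrow{\,2i\,}F\xrightarrow{\,j\,}B^+\xrightarrow{\,p\,}S^1,\tag{9}$$

$$S^{-2}\xrightarrow{\,i\,}S^{-2}\wedge F\xrightarrow{\,j\,}B^-\xrightarrow{\,p\,}S^{-1}.\tag{10}$$

In (10) we have $p\iota=\eta$, because $Sq^2x^{-1}=x$. The use of $F$ is due to Mahowald [22], who showed that $ko\wedge F$ is a wedge of integral Eilenberg-MacLane spectra. We require the following versions:

(iii) The map $h$ is injective on $\pi_*(P^a\wedge F)$.

(iv) A class in $\pi_*(M\wedge F)$ with $h=0$ is divisible by 2, and is zero if it is torsion.

To see this, note that $H^*F$ is spanned by $x^{-1},x,x^2,\dots$, on which the Milnor operation $Q_1x^k=kx^{k+3}$ has no homology. The operation $Q_0=Sq^1$ has no homology on $H^*B^\pm$, or on the cohomology of the mod 2 Moore spectrum $S/2$.

A bounded-below $A(1)$-module with no $Q_0$- or $Q_1$-homology is free [23]. By the Künneth theorem this applies to $H^*(F\wedge B^\pm)$ and $H^*(F\wedge S/2)$. Hence $P^a\wedge F$ and $M\wedge F\wedge S/2$ have free cohomology over $A$, and are wedges of suspensions of $H\mathbb Z_2$ [23]. This gives (iii) and the first part of (iv).

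It also shows that multiplication by $h_0$ is bijective in positive filtration on the Adams $E_2$-term of $M\wedge F$. In high filtration that term is given by $Q_0$-homology [24], which here lies in degrees divisible by 4. The positive filtration part therefore consists of $h_0$-towers in those stems. A differential into a tower would have to start from a class killed by $h_0$, which is impossible. So every non-zero class of positive filtration has infinite order, and (iv) follows.

For ${\rm Sin}^+$ we have $\iota=ji$, so by (9) $K=2\pi_nM+\ker i$. The map $i$ is a rational equivalence and is injective on mod 2 homology. By (iv), its kernel consists exactly of the torsion classes with $h=0$. By (i) these are the multiples of $\eta$, which proves the rule.

For ${\rm Sin}^-$, a class in $K$ has $h=0$, and it is killed by $\eta$ because $p\iota=\eta$. Inspection of the summands of $M$ shows that it is a double, unless $n\equiv2$ or $4$ mod 8.

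If $n\equiv2$ mod 8 we use the cobordism from $\tilde Y$ to $\Sigma$. Each $KO$-number of $\tilde Y$ is the parity of $\dim_{\mathbb C}\ker D^+$, for a Dirac operator twisted by a real bundle built from $TY$ [25]. The involution acts on the spinors by $\mathcal T$, with $\mathcal T^2=-1$. Charge conjugation exchanges both the chiralities and the two eigenspaces of $\mathcal T$.

It follows that $\dim\ker D^+$ has the parity of the index of $D$ on one eigenspace. This is a ${\rm Spin}^c$ index on $Y$ with torsion determinant, and it vanishes because $4$ does not divide $n$. So all characteristic numbers of $\Sigma$ vanish, and $K=0$.

If $n=8k+4$, every class with $h=0$ lies in the summands $ko\langle m\rangle$, and each generator there comes from $ko\langle8k+2\rangle$. The first Postnikov invariant of that spectrum is the integral Bockstein of $Sq^2$. The generator therefore dies on smashing with $B^-$ if the composite

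$$H_3(B^-;\mathbb Z_2)\longrightarrow H_1(B^-;\mathbb Z_2)\longrightarrow H_0(B^-;\mathbb Z)$$

of the dual of $Sq^2$ and the Bockstein is onto. It is onto, since $Sq^2x^2=x^4$ and $Sq^1x=x^2$. This completes the rule for ${\rm Sin}^-$.

## Cobordism of Pinors

Cobordism with two twists of this kind has been studied in other contexts, recently in [26]. Here we need only the kernels $K$.

For ${\rm Pin}^{++-}$ and ${\rm Pin}^{---}$ the bottom cell of $\mathbb{RP}^\infty_+$ splits off, so $K=0$.

For ${\rm Pin}^{+++}$ and ${\rm Pin}^{-+-}$ the map $P^a\to P^a\wedge B^+$ factors through $P^a\wedge F$. By (iii) it kills every class with $h=0$, which is the stated rule.

For ${\rm Pin}^{+--}$ and ${\rm Pin}^{--+}$ the last factor is $B^-$. As before, $K$ contains the doubles, and any $\omega\in K$ has $h(\omega)=0$ and $\eta\omega=0$. We claim that every $\omega\in\pi_nP^a$ with these two properties is a double.

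To see this, smash (9) or (10) with $M$, according as $a$ is $+$ or $-$. There is a class $\mu\in\pi_*B^a$ with $p\mu=\eta$. For $a=-$ it is $\iota$. For $a=+$ it is a generator of $\pi_2(S/2)$, where $S/2$ is the 1-skeleton of $B^+$.

The class $p\omega$ is torsion and has $h=0$. Suppose that it is non-zero. By (i) it equals $\eta^{r+1}X$, with $r=0$ or $1$ and with $X$ of dimension $8k$ having an odd component. Exactness gives

$$\omega=\eta^r\mu X+jy,\qquad y\in\pi_*(M\wedge F).$$

By (iv), $\eta y=0$. Multiplying by $\eta^{2-r}$, we find that $\eta^2\mu X=0$.

If $a=-$, this says that $\eta^2X\neq0$ lies in the ${\rm Sin}^-$ kernel in dimension $8k+2$, which is zero. If $a=+$, we use the standard fact that $\eta^2\mu\in KO_4(S/2)$ is the reduction of the generator of $\pi_4KO$. It shows that $\eta^2\mu X=\iota X'$, where $X'\in\pi_{8k+4}M$ has an odd component. But the ${\rm Sin}^+$ kernel in that dimension contains only doubles. Both cases are contradictory, so $p\omega=0$ and $\omega=jy$.

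If $a=+$, then $j$ is injective on homology, so $h(y)=0$. If $a=-$, then $h(y)$ is the image under $i$ of a primitive class in $H_*M$. By (ii) we may subtract from $y$ a class in the image of $i$ so as to make $h(y)=0$, and this does not change $jy$. In either case (iv) shows that $y$, and hence $\omega$, is a double.

Finally consider the Cliffordian groups. Collapsing the bottom cell of $C$ gives a cofibre sequence

$$B^+\xrightarrow{\,\tau\,}S^0\xrightarrow{\,\iota\,}C,$$

so $K$ is the image of $\tau$ on $\pi_n(P^a\wedge B^+)$. We claim that $\tau=\eta p$ in $ko^0(B^+)$.

The spectrum $B^+$ is the cofibre of the transfer $\mathbb{RP}^\infty_+\to S^0$, which acts on $ko^*(S^0)$ as multiplication by $1+L$. This is injective in degree zero. By the Atiyah-Segal theorem [27], $ko^{-1}(\mathbb{RP}^\infty_+)=KO^{-1}(\mathbb{RP}^\infty_+)$ is $\mathbb Z_2\oplus\mathbb Z_2$, generated by $\eta$ and $\eta L$. Hence $ko^0(B^+)=\mathbb Z_2$, generated by $\eta p$.

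If $\tau$ were zero in this group, the unit of $ko$ would extend over $C$. The bottom cohomology class of $C$ would then be killed by $Sq^2$, whereas $Sq^2x^{-2}=x^0$. This proves the claim.

The spectrum $P^a$ is a wedge of $ko$-modules, so $\tau$ and $\eta p$ induce the same map $\pi_n(P^a\wedge B^+)\to\pi_nP^a$. By (iii), $2i$ vanishes on $\pi_*P^a$, and so by (9) $p$ maps onto $\pi_{n-1}P^a$. Therefore $K=\eta\,\pi_{n-1}P^a$. This completes the proof of the table.

## Examples

In four spacetime dimensions, spin and ${\rm Pin}^-$ three-manifolds all bound. The ${\rm Pin}^+$ cobordism group is $\mathbb Z_2$, generated by $\eta$ times a Klein bottle [28]. Thus every orientable three-manifold, with any spin structure, is admissible for ${\rm Sin}^+$ and for seven of the eight Pin groups. For ${\rm Sin}^-$ and ${\rm Pin}^{---}$ the condition is $u(\Sigma)=0$.

The non-bounding ${\rm Pin}^+$ three-manifolds are admissible for ${\rm Pin}^{+++}$ and ${\rm Pin}^{+-+}$, but not for ${\rm Pin}^{++-}$ or ${\rm Pin}^{+--}$. The absence of a ${\rm Sin}^-$ structure on antipodally identified de Sitter spacetime, found in [1,2], holds for every compact spacetime with spacelike boundary $S^3$. This agrees with [14].

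In five dimensions the two Sin groups can exchange roles. The K3 surface generates spin cobordism and has $h=0$, $\chi=24$ and $\sigma=-16$. It is admissible for ${\rm Sin}^-$ but not for ${\rm Sin}^+$.

The transition from $S^1\times S^3$ to $S^4$ models the creation of a pair of Kaluza-Klein monopoles, which Sorkin showed to be impossible with a time-orientation [7] and possible without one [13]. Here $[\Sigma]=0$, $\chi(\Sigma)=2$ and $\sigma(\Sigma)=0$. The process is therefore forbidden for ${\rm Sin}^\pm$, ${\rm Pin}^{-+-}$ and ${\rm Pin}^{+--}$, and allowed for the other six Pin groups.

In ten dimensions every spin nine-manifold has class $\eta[Z]$, and $\sigma(Z)=24\hat A(Z)-\hat A(Z;TZ)$. Hence $\Sigma$ is admissible for ${\rm Sin}^+$ if and only if $u(\Sigma)$ equals the mod 2 index of the Dirac operator coupled to $T\Sigma-1$. In this case the selection rule is a condition on the number of Rarita-Schwinger zero modes.

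## References

[1] A. Chamblin & G. W. Gibbons, *A judgement on sinors*, gr-qc/9504048 (1995)

[2] J. L. Friedman, *Two-component spinor fields on a class of time-nonorientable spacetimes*, Class. Quantum Grav. **12** 2231 (1995)

[3] L. Dabrowski, *Group Actions on Spinors*, Bibliopolis (1988)

[4] M. Karoubi, Ann. Sci. École Norm. Sup. **1** 161 (1968)

[5] A. Chamblin, *On the obstructions to non-Cliffordian pin structures*, Comm. Math. Phys. **164** 65 (1994)

[6] B. L. Reinhart, *Cobordism and the Euler number*, Topology **2** 173 (1963)

[7] R. D. Sorkin, Phys. Rev. **D33** 978 (1986)

[8] G. W. Gibbons & S. W. Hawking, *Selection rules for topology change*, Comm. Math. Phys. **148** 345 (1992)

[9] G. Smirnov & R. Torres, Trans. Amer. Math. Soc. **373** 1731 (2020)

[10] R. S. Hoekzema, L. Stehouwer & S. Veselá, *SKK groups of manifolds and non-unitary invertible TQFTs*, arXiv:2504.07917

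[11] R. S. Hoekzema, L. Stehouwer & S. Veselá, *The Euler characteristic of ${\rm Pin}^\pm$ manifolds*, arXiv:2610.06747

[12] U. Koschorke, *Concordance and bordism of line fields*, Invent. Math. **24** 241 (1974)

[13] R. D. Sorkin, *Non-time-orientable Lorentzian cobordism allows for pair creation*, Int. J. Theor. Phys. **25** 877 (1986)

[14] A. Chamblin, *Some applications of differential topology in general relativity*, gr-qc/9509048

[15] B. Janssens, *Pin groups in general relativity*, arXiv:1709.02742

[16] P. E. Conner & E. E. Floyd, *Differentiable Periodic Maps*, Springer (1964)

[17] M. J. Hopkins & I. M. Singer, J. Diff. Geom. **70** 329 (2005)

[18] M. A. Kervaire & J. W. Milnor, *Groups of homotopy spheres I*, Ann. Math. **77** 504 (1963)

[19] D. W. Anderson, E. H. Brown & F. P. Peterson, *The structure of the spin cobordism ring*, Ann. Math. **86** 271 (1967)

[20] D. W. Anderson, E. H. Brown & F. P. Peterson, *Pin cobordism and related topics*, Comment. Math. Helv. **44** 462 (1969)

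[21] R. C. Kirby & L. R. Taylor, *A calculation of ${\rm Pin}^+$ bordism groups*, Comment. Math. Helv. **65** 434 (1990)

[22] M. Mahowald, *The image of J in the EHP sequence*, Ann. Math. **116** 65 (1982)

[23] H. R. Margolis, *Spectra and the Steenrod Algebra*, North-Holland (1983)

[24] J. F. Adams, *A periodicity theorem in homological algebra*, Proc. Camb. Phil. Soc. **62** 365 (1966)

[25] M. F. Atiyah & I. M. Singer, *The index of elliptic operators V*, Ann. Math. **93** 139 (1971)

[26] A. Debray, C. Krulewski & L. Stehouwer, *Unraveling the Bott spiral*, arXiv:2605.00316

[27] M. F. Atiyah & G. B. Segal, *Equivariant K-theory and completion*, J. Diff. Geom. **3** 1 (1969)

[28] R. C. Kirby & L. R. Taylor, *Pin structures on low-dimensional manifolds*, London Math. Soc. Lecture Note Series **151** 177 (1990)
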